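\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Universality for the CKN- and Yamabe Inequalities]{Universality of the Set of Optimizers for the Caffarelli--Kohn--Nirenberg and Yamabe Inequalities}
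\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the minimizers of the Yamabe problem in a single conformal class can form an arbitrarily complicated set. For every compact real algebraic set, in particular for every closed manifold, and for all large $n$, there are metrics on $\Sph^n$, arbitrarily close to the round one, whose Yamabe minimizers form exactly two copies of that set. The same holds for the optimizers of small anisotropic perturbations of the Caffarelli--Kohn--Nirenberg (CKN) inequality at any point of the Felli--Schneider (FS) curve in high dimension. In both cases we prescribe the whole deficit up to constant factors, with an arbitrary sum of squares of homogeneous polynomials as its degenerate part. Consequently, the local topological types of sets of Yamabe minimizers are precisely those of real analytic sets, and one conformal class can contain uncountably many pairwise non-isometric minimizers.
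\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The CKN- and the Yamabe inequality}
Let $d\geq 3$, $a<\frac{d-2}{2}$, and $a<b<a+1$, and put
\[
q\coloneqq\frac{2d}{d-2+2(b-a)}\,,\qquad \Lambda\coloneqq\Big(\frac{d-2-2a}{2}\Big)^2 .
\]
Let $A$ be a smooth map from $\Sph^{d-1}$ to the positive definite symmetric $d\times d$ matrices. We consider the inequality
\begin{equation}\label{CKN}
\F_A(v)\coloneqq\int_{\R^d}\frac{\nabla v\cdot A(x/|x|)\nabla v}{|x|^{2a}}\dd x-S_A\Big(\int_{\R^d}\frac{|v|^q}{|x|^{bq}}\dd x\Big)^{2/q}\geq0
\end{equation}
with its best constant $S_A$. It holds on the completion $\mathcal D^1_a(\R^d)$ of $C_c^\infty(\R^d)$ in the norm $\|v\|\coloneqq\||x|^{-a}\nabla v\|_2$. For $A=1$ this is the inequality of Caffarelli, Kohn, and Nirenberg \cite{CKN}; see also \cite{CW}. Its optimizers are radial if $\Lambda\leq\Lambda_{FS}\coloneqq4(d-1)/(q^2-4)$, by a theorem of Dolbeault, Esteban, and Loss \cite{DEL}. Otherwise they are not, as shown by Felli and Schneider \cite{FS}. The parameters with $a<0$ and $\Lambda=\Lambda_{FS}$ form the FS-curve.

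The second inequality lives on a closed Riemannian manifold $(M,g)$ of dimension $n\geq3$ with scalar curvature $R_g$. With $q=\frac{2n}{n-2}$ and $c_n\coloneqq\frac{4(n-1)}{n-2}$, it reads
\begin{equation}\label{Yam}
\F_g(\phi)\coloneqq\int_M\big(|\nabla\phi|_g^2+c_n^{-1}R_g\phi^2\big)\dd\mathrm{vol}_g-S_g\|\phi\|_q^2\geq0\,,\qquad\phi\in H^1(M)\,,
\end{equation}
where $c_nS_g$ is the Yamabe constant. Optimizers exist by the work of Yamabe, Trudinger, Aubin, and Schoen; see \cite{LP}. The positive ones with $\|\phi\|_q=1$, or the metrics $\phi^{q-2}g$ that they define, are the \emph{Yamabe minimizers}.

The stability problem for such inequalities has two parts. What does the set of optimizers look like, and how does the deficit grow away from it?

On the round sphere the minimizers form one orbit of the conformal group, and Bianchi and Egnell \cite{BE} proved that the deficit grows quadratically. Wei and Wu \cite{WW} obtained quadratic growth for \eqref{CKN} with $A=1$ and $\Lambda<\Lambda_{FS}$. On the FS-curve the Hessian has zero modes that are not generated by symmetries. There, Frank and Peteranderl \cite{FP} proved that the correct power of the distance is four, as Frank \cite{Fr} had done for a product metric on $\Sph^1\times\Sph^{n-1}$ studied by Schoen \cite{Sc}. Later work on the FS-curve concerns critical points \cite{WW2,ZZ} and the dependence of the constant on the dimension \cite{LW}.

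For a general metric much less is known. The Yamabe minimizer is generically unique \cite{An}, although a conformal class may contain many metrics of constant scalar curvature \cite{Sc,Po,AM,Br}. The basic structural fact is that, even if $g$ is merely smooth, the problem reduces near each minimizer to a real analytic function of finitely many variables \cite[Proposition 7]{CCR}. Hence the set of minimizers is locally a real analytic set. Engelstein, Neumayer, and Spolaor \cite{ENS} used this reduction to prove stability with an unspecified power. These results do not tell which analytic sets, or which rates of growth, actually occur. In the examples that we know from the literature, the minimizers form finitely many orbits of the conformal group.

\subsection{Universality -- our main results}
We show that all the complexity of real algebraic geometry occurs, and that it does so arbitrarily close to the classical inequalities. Throughout the paper, $f_1,\dots,f_N$ are homogeneous real polynomials on $\R^{D+1}$, $D\geq1$, and
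\[
F\coloneqq f_1^2+\dots+f_N^2\,,\qquad Z\coloneqq\{z\in\Sph^D:F(z)=0\}\,.
\]
Our only assumption is that $Z\neq\emptyset$. We write $\lesssim$ for an inequality up to a positive constant and $\asymp$ if it holds in both directions.

\begin{theorem}[Universality along the FS-curve]\label{thm1}
There is a $d_0$, depending only on $D$ and the degrees of the $f_i$, with the following property. Let $d\geq d_0$, and let $(a,b)$ lie on the FS-curve. Then every $C^\infty$-neighborhood of the identity contains a map $A$ such that, for all $v\in\mathcal D^1_a(\R^d)$,
\[
\F_A(v)\asymp\inf_{\lambda\in\R,\ \mu>0,\ z\in\Sph^D}\Big(\big\|v-\lambda\mu^{\sqrt\Lambda}v_z(\mu\,\cdot\,)\big\|^2+\lambda^2F(z)\Big).
\]
Here $z\mapsto v_z$ is a smooth embedding of $\Sph^D$ into $\mathcal D^1_a(\R^d)$ with $v_z>0$. It induces a bijection between $Z$ and the set of positive optimizers of \eqref{CKN} modulo multiples and dilations.
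\end{theorem}

\begin{theorem}[Universality for the Yamabe problem]\label{thm2}
There is an $n_0$, depending only on $D$ and the degrees of the $f_i$, with the following property. Let $n\geq n_0$. Then every $C^\infty$-neighborhood of the round metric on $\Sph^n$ contains a metric $g$ such that, for all $\phi\in H^1(\Sph^n)$,
\[
\F_g(\phi)\asymp\inf_{\lambda\in\R,\ z\in\Sph^D}\big(\|\phi-\lambda u_z\|_{H^1}^2+\lambda^2F(z)\big).
\]
Here $z\mapsto u_z$ is a smooth embedding of $\Sph^D$ into $H^1(\Sph^n)$ with $u_z>0$ and $\|u_z\|_q=1$. In particular, the Yamabe minimizers are exactly the functions $u_z$ with $z\in Z$.
\end{theorem}

The set $Z$ is always centrally symmetric. This accounts for the two copies in the next statement.

\begin{corollary}\label{cor}
Each of the following occurs, for all sufficiently large $n$, for metrics on $\Sph^n$ arbitrarily close to the round one.
\begin{enumerate}
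\item[(a)] The set of Yamabe minimizers is diffeomorphic to $V\sqcup V$, where $V$ is any given non-empty compact real algebraic set.
\item[(b)] The same holds with any given closed smooth manifold $V$, and the deficit is comparable to the squared distance to the optimizers.
\item[(c)] There are uncountably many pairwise non-isometric Yamabe minimizers.
\item[(d)] Near one of its points, the set of Yamabe minimizers is homeomorphic to any given germ of a real analytic set.
\item[(e)] The best power of the distance in the stability inequality is any given positive even integer.
\end{enumerate}
The analogues of {\rm(a)}, {\rm(b)}, {\rm(d)}, and {\rm(e)} hold in the setting of Theorem \ref{thm1}.
\end{corollary}

Part (d) is a converse to the reduction of \cite{CCR,ENS}. Together they show that, if all dimensions are allowed, the local topological types of sets of Yamabe minimizers are \emph{exactly} those of real analytic sets. By (b) and (c), zero modes that do not come from symmetries may be integrable, and then they cause no loss of stability. Part (e) is the simplest special case of the theorems. It supplies the powers six and higher, of which no example was known in \cite{FP}, and the arbitrarily large powers asked for in \cite{ENS}.

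Theorems of this kind are known for configuration spaces \cite{Mn,KM} and for moduli spaces in algebraic geometry \cite{Va}. The closest analytic result known to us is due to Chodosh, Engelstein, and Spolaor \cite{CES}, who found arbitrarily large stability exponents for the Riemannian isoperimetric problem. The difficulty in our setting is exactness. A perturbative construction controls the reduced function up to a small error, or controls finitely many of its Taylor coefficients. A positive-dimensional set of minima, however, can be destroyed by an arbitrarily small error, and since the reduced function is analytic, it cannot be corrected locally.

We point out two limitations. The dimensions $d_0$ and $n_0$ grow with the complexity of $Z$, and we have not tried to optimize them. Moreover, Theorem \ref{thm1} concerns perturbations of the CKN-inequality and does not classify the optimizers for $A=1$ in the whole symmetry breaking region.

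\subsection{A reformulation}\label{sec:reform}
We treat both theorems in one framework. Let $X$ be one of the following manifolds, with its standard measure and an action of a group $O(d)\times K$.
\begin{itemize}
\item \emph{The cylinder}: $X=\R\times\Sph^{d-1}$ with points $(s,p)$. The group $K=\R$ translates $s$.
\item \emph{The sphere}: $X=\Sph^n\subset\R^d\times\R^2\times\R^L\times\R^{L'}$, with $p$ denoting the component in $\R^d$. The group $K=O(2)\times O(L)\times O(L')$ acts on the other components.
\end{itemize}
In both cases $O(d)$ acts on $p$. If $A(p)p=p$, the substitution $v(x)=|x|^{-\sqrt\Lambda}\phi(s,p)$ with $s=-\log|x|$ and $p=x/|x|$ turns \eqref{CKN} into
\begin{equation}\label{cyl}
\int_{\R\times\Sph^{d-1}}\big((\partial_s\phi)^2+\nabla_p\phi\cdot A\nabla_p\phi+\Lambda\phi^2\big)\geq S_A\|\phi\|_q^2\,,
\end{equation}
where $\nabla_p$ is the spherical gradient. Dilations become translations.

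From now on, $\|\cdot\|$ and $\dist$ refer to $H^1(X)$. An \emph{energy} is a quadratic form $E$ on $H^1(X)$ with $E\asymp\|\cdot\|^2$. We set
\[
\J_E(\phi)\coloneqq\frac{E(\phi)}{\|\phi\|_q^2}\,,\quad S_E\coloneqq\inf\J_E\,,\quad\F_E\coloneqq E-S_E\|\cdot\|_q^2\,,\quad\M_E\coloneqq\{\F_E=0\}\,.
\]
We call $E$ \emph{quadratically stable} if $\F_E\gtrsim\dist(\cdot,\M_E)^2$. As $q>2$, the functional $\J_E$ is of class $C^2$ away from the origin.

\begin{lemma}\label{lem:elem}
For every energy $E$ and all $\phi,\phi'\in H^1(X)$,
\begin{align}
\F_E(\phi)&\leq2\F_E(\phi')+2E(\phi-\phi')\,,\label{up}\\
E(\phi-\phi')&\leq2\F_E(\phi)+2\F_E(\phi')+2(q-1)S_E\|\phi-\phi'\|_q^2\,.\label{low}
\end{align}
\end{lemma}

\begin{proof}
Let $w\coloneqq\phi-\phi'$. By convexity and H\"older's inequality, the second derivative of $\|\cdot\|_q^2$ in direction $w$ lies between $0$ and $2(q-1)\|w\|_q^2$. Therefore,
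\[
E(w)-(q-1)S_E\|w\|_q^2\leq\F_E(\phi)-\F_E(\phi')-D\F_E(\phi')w\leq E(w)\,.
\]
Applying the second inequality to all multiples of $w$ and using $\F_E\geq0$, we get $|D\F_E(\phi')w|^2\leq4\F_E(\phi')E(w)$. Both claims follow.
\end{proof}

\subsection{Strategy of the proof}
The starting point is an inequality whose rotational symmetry is broken in the simplest possible way.

\begin{definition}\label{def:seed}
Let $E$ be the energy of a second order, uniformly elliptic operator $P$ with smooth coefficients, and let $\chi\geq0$ be a smooth function. Assume that both are invariant under $O(d)\times K$. We call $(E,\chi)$ a \emph{seed} if the following hold.
\begin{enumerate}
\item[(i)] $E$ is quadratically stable.
\item[(ii)] $\M_E$ consists of the multiples of the $O(d)\times K$-orbit of a positive function $U$. The stabilizer of $U$ in $O(d)$ is $O(d-1)$. On the sphere, $U$ is $K$-invariant.
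\item[(iii)] The restriction of $U$ to $\{\chi>0\}$ is not $O(d)$-invariant.
\end{enumerate}
\end{definition}

Suppose that we add $\int\chi|Y\phi|^2$ to an energy, where the vector field $Y$ annihilates at least one non-zero optimizer. Then the best constant does not change, and exactly the optimizers annihilated by $Y$ on $\{\chi>0\}$ survive. This operation has no error term. Its drawback is that the optimizers of a seed depend on $p$ only through $|p|$ and a \emph{linear} function $\theta\cdot p$, so it imposes only linear conditions on $\theta$.

The main idea of the paper is a preliminary perturbation that removes this drawback. After it, the optimizers are labeled by a unit vector $w$ and depend on precisely one more variable, which is a \emph{quadratic} form in $w$. Vector fields can then impose arbitrary quadratic equations, and quadratic equations suffice.

\begin{proposition}[Imposing algebraic equations]\label{prop1}
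There is a $d_0$, depending only on $D$ and the degrees of the $f_i$, such that for every $d\geq d_0$ there are finitely many polynomial vector fields $Y_j$ on $\R^d$, tangent to all spheres centered at the origin, with the following property. For every seed $(E,\chi)$ and all sufficiently small $\epsilon>0$, the energy
\[
E^*(\phi)\coloneqq E(\phi)+\epsilon\sum_j\int_X\chi|Y_j\phi|^2
\]
satisfies
\begin{equation}\label{model}
\F_{E^*}(\phi)\asymp\inf_{\lambda\in\R,\ \gamma\in K,\ z\in\Sph^D}\big(\|\phi-\lambda\gamma u_z\|^2+\lambda^2F(z)\big).
\end{equation}
Here $z\mapsto u_z$ is a smooth embedding of $\Sph^D$ into the $O(d)$-orbit of a positive function of unit $L^q$-norm. On the sphere, the $u_z$ are $K$-invariant.
\end{proposition}

It remains to find seeds. On the cylinder they come from the quartic stability theorem of \cite{FP}.

\begin{proposition}[A seed near the FS-curve]\label{prop2}
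Let $(a,b)$ lie on the FS-curve, and let
\[
E_\sigma(\phi)\coloneqq\int_{\R\times\Sph^{d-1}}\big((\partial_s\phi)^2+\sigma|\nabla_p\phi|^2+\Lambda\phi^2\big).
\]
Then $(E_\sigma,1)$ is a seed for all $\sigma<1$ sufficiently close to $1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply Proposition \ref{prop1} to $(E_\sigma,1)$. The resulting energy is the left side of \eqref{cyl} with
\[
A(p)=p\otimes p+\sigma(1-p\otimes p)+\epsilon\sum_jY_j(p)\otimes Y_j(p)\,.
\]
The $Y_j$ do not depend on $\sigma$ or $\epsilon$, so $A$ can be made arbitrarily close to the identity. The $u_z$ are distinct rotations of one function. They have the same $L^q$-norm and the same distribution of $L^q$-mass in $s$, so none of them is a multiple of a translate of another. The theorem now follows from \eqref{model}.
\end{proof}

On the sphere we perturb the round energy $E_\circ(\phi)\coloneqq\int_{\Sph^n}\big(|\nabla\phi|^2+\frac{n(n-2)}4\phi^2\big)$ by a potential.

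\begin{proposition}[A seed near the round sphere]\label{prop3}
Let $n>2d+1$. There are $\nu,\eta_0>0$ such that the following holds with $W_0\coloneqq\nu+|p|^2$. Let $W$ and $\chi$ be smooth and $O(d)\times K$-invariant, with $\|W-W_0\|_{n/2}<\eta_0$ and $0\leq\chi\not\equiv0$. Then $\big(E_\circ-\delta\int W\phi^2,\chi\big)$ is a seed for all sufficiently small $\delta>0$.
\end{proposition}

The energy that results from Propositions \ref{prop1} and \ref{prop3} is not yet of the form \eqref{Yam}, where the measure and the potential are determined by the leading coefficients. We repair this in the directions of the $K$-orbits, along which the $u_z$ are constant. A warping restores the measure, and a twist built from Nash's embedding theorem produces exactly the required scalar curvature.

Sections \ref{sec2}, \ref{sec3}, and \ref{sec4} contain the proofs of the three propositions. Theorem \ref{thm2} and Corollary \ref{cor} are proved in Section \ref{sec5}.

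\section{Imposing algebraic equations}\label{sec2}

\subsection{Selecting an orbit}
We begin with an equivariant version of a standard finite-dimensional reduction; compare \cite{AM}. Let a Lie group $G$ act linearly on $H^1(X)$, preserving an energy $E$ and the $L^q$-norm. We assume that $E$ is quadratically stable and that $\M_E=\R\,\mathcal N$, where the orbit $\mathcal N=GU$ is a smooth embedded submanifold. Let $\Q$ be a bounded quadratic form such that $\gamma\mapsto\Q\circ\gamma$ is smooth on $G$ with respect to the norm of forms. Let $G'\subset G$ be a closed subgroup preserving $\Q$, such that the stabilizer $G'_U$ is compact.

We use this setting twice: for the conformal group of $\Sph^n$, and for a seed with $G=O(d)\times K$. In both cases $\Q$ has smooth coefficients. Note that positive optimizers of the energies that we consider are smooth, and that all their derivatives are bounded by multiples of the function itself, by Harnack's inequality and Schauder estimates. Hence their orbits are smooth in $H^1(X)$.

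\begin{lemma}[Selection of an orbit]\label{lem:select}
Assume that
\begin{equation}\label{MB}
\Q(V)-\Q(U)\gtrsim\dist(V,G'U)^2\qquad\text{for all }V\in\mathcal N\,.
\end{equation}
Then, for small $\epsilon>0$, the energy $E+\epsilon\Q$ is quadratically stable and its set of optimizers is $\R\,G'U_\epsilon$. The function $U_\epsilon$ is fixed by $G'_U$ and tends to $U$ as $\epsilon\to0$.

Assume in addition that $G'_U$ fixes no non-zero vector of $T_U\mathcal N$ normal to $G'U$. Let $H\subset G$ be a compact group of isometries of $X$ that fixes $U$, and suppose that averaging over $H$ is symmetric with respect to $\Q$. Then $U_\epsilon$ is $H$-invariant.
\end{lemma}

It is important for us that $H$ need not preserve $\Q$.

\begin{proof}
\emph{Step 1.} Let $\Y$ be the $E$-orthogonal complement of $\R U+T_U\mathcal N$. By quadratic stability, the Hessian of $\J_E$ at $U$ is coercive on $\Y$. Hence, for all quadratic forms $\mathfrak a$ of small norm, $r\mapsto\J_{E+\mathfrak a}(U+r)$ is uniformly convex on a fixed ball of $\Y$. By the implicit function theorem it has a unique critical point $r(\mathfrak a)$ there, which is of class $C^1$ in $\mathfrak a$ and satisfies $r(0)=0$. The minimal value $\Phi(\mathfrak a)$ has the derivative
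\[
D\Phi(\mathfrak a)\mathfrak a'=\frac{\mathfrak a'(U+r(\mathfrak a))}{\|U+r(\mathfrak a)\|_q^2}\,,
\]
so $\Phi$ is of class $C^2$.

For $V=\gamma U$ we set $\Phi_\epsilon(V)\coloneqq\Phi(\epsilon\Q\circ\gamma)$ and $r_\epsilon(V)\coloneqq\gamma\,r(\epsilon\Q\circ\gamma)$. By uniqueness these do not depend on the choice of $\gamma$. The function $\Phi_\epsilon$ is $G'$-invariant, and
\[
\epsilon^{-1}(\Phi_\epsilon-S_E)\to\|U\|_q^{-2}\Q\qquad\text{uniformly on }\mathcal N\text{ and locally in }C^2.
\]

\emph{Step 2.} Fix a small $G'_U$-invariant disc $\mathcal B\subset\mathcal N$ through $U$, normal to $G'U$. By \eqref{MB}, for small $\epsilon$ the function $\Phi_\epsilon$ has a unique minimum point $V_\epsilon$ on $\mathcal B$. This point is non-degenerate, is fixed by $G'_U$, and tends to $U$. Outside $G'\mathcal B$ we have $\Phi_\epsilon\geq\Phi_\epsilon(V_\epsilon)+c\epsilon$. Put $U_\epsilon\coloneqq V_\epsilon+r_\epsilon(V_\epsilon)$.

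Let $\eta>0$ be small and independent of $\epsilon$. If $\dist(\phi,\M_E)<\eta\|\phi\|$, we can write $\phi=\lambda(V+r)$ with $V=\gamma U$ and a small $r\in\gamma\Y$. Then
\[
\J_{E+\epsilon\Q}(\phi)\geq\Phi_\epsilon(V)+c\|r-r_\epsilon(V)\|^2\geq\Phi_\epsilon(V_\epsilon)+c_\epsilon\dist(V+r,G'U_\epsilon)^2,
\]
where we used that $r_\epsilon$ is Lipschitz on $\mathcal B$. For all other $\phi$, quadratic stability of $E$ gives
\[
(E+\epsilon\Q)(\phi)-\Phi_\epsilon(V_\epsilon)\|\phi\|_q^2\geq(c\eta^2-C\epsilon)\|\phi\|^2 .
\]
This proves the first part.

\emph{Step 3.} Under the additional assumption we have $V_\epsilon=U$, and so $U_\epsilon=U+r(\epsilon\Q)$. The average $\Pi$ over $H$ preserves $\Y$ and is an orthogonal projection for $E+\epsilon\Q$. Let $\tilde r$ be the critical point obtained as in Step 1 with $\Pi\Y$ in place of $\Y$. The function $U+\tilde r$ and all its powers are $H$-invariant. Hence the derivative of $\J_{E+\epsilon\Q}$ at $U+\tilde r$ also vanishes on $\ker\Pi$. Thus $\tilde r$ is critical in $\Y$, and therefore $\tilde r=r(\epsilon\Q)$.
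\end{proof}

\subsection{Reduction to quadratic equations}
Every projective variety becomes an intersection of quadrics under a Veronese embedding \cite{Mu}. We need this fact with an estimate. Fix an odd $k\geq3$ with $2k\geq\deg f_i$ for all $i$. Identify the symmetric $k$-tensors on $\R^{D+1}$ isometrically with $\R^m$, where $m=\binom{D+k}{k}\geq4$. Since $k$ is odd, $\iota(z)\coloneqq z^{\otimes k}$ embeds $\Sph^D$ into $\Sph^{m-1}$.

\begin{lemma}\label{lem:quadrics}
There are finitely many symmetric $m\times m$ matrices $T_\alpha$ such that $\tilde F(w)\coloneqq\sum_\alpha(w\cdot T_\alpha w)^2$ satisfies
\[
\tilde F(\iota(z))\asymp F(z)\quad\text{on }\Sph^D,\qquad\tilde F(w)\gtrsim\dist(w,\iota(\Sph^D))^2\quad\text{on }\Sph^{m-1}.
\]
\end{lemma}

\begin{proof}
The product of $f_i$ with a monomial of degree $2k-\deg f_i$ is a quadratic form in $z^{\otimes k}$. We take one such form for each of these products. We add the $2\times2$ minors of $w$, regarded as a matrix of size $(D+1)\times(D+1)^{k-1}$. The minors vanish at $\iota(z)$, and the first claim follows.

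Let $s_1\geq s_2\geq\dots$ be the singular values of this matrix, and let $z$ be a unit left singular vector for $s_1$. The squares of the minors add up to
\[
\sum_{i<j}s_i^2s_j^2\geq s_1^2(1-s_1^2)\geq\frac{1-s_1^2}{D+1}\,.
\]
Let $\pi_j$ be the projection onto $z$ in the $j$-th tensor factor. As $w$ is symmetric, $|w-\pi_jw|^2=1-s_1^2$ for every $j$. Hence $|w-\pi_1\cdots\pi_kw|^2\leq k(1-s_1^2)$. Since $\pi_1\cdots\pi_kw$ is a multiple of $\iota(z)$ and $\iota(-z)=-\iota(z)$, the second claim follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop1}}
Let $d\geq d_0\coloneqq m^2+m+2$. We write
\[
p=(x_0,x_1,\dots,x_m,y)\,,\qquad x_i\in\R^m,\quad y\in\R^{d'},\quad d'\geq2\,,
\]
and denote by $x$ the $m\times m$ matrix with columns $x_1,\dots,x_m$.

\emph{Step 1. A preliminary perturbation.} Consider the rotation fields
\[
\Omega_{ij}\coloneqq x_j\cdot\nabla_{x_i}-x_i\cdot\nabla_{x_j}\,,\qquad\Omega'_{ij}\coloneqq y_j\partial_{y_i}-y_i\partial_{y_j}\,,
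\]
and the form
\[
\Q(\phi)\coloneqq\int_X\chi\Big(\sum_{j=1}^m|\Omega_{0j}\phi|^2+(m+1)\sum_{1\leq i<j\leq m}|\Omega_{ij}\phi|^2+(m+1)\sum_{i<j}|\Omega'_{ij}\phi|^2\Big).
\]
It is invariant under $G'\coloneqq O(m)\times O(m)\times O(d')\times K$, where $(R_1,R_2,R_3)$ acts by
\[
(x_0,x,y)\mapsto(R_1x_0,R_1xR_2^T,R_3y)\,.
\]

Let $U_\theta$, $\theta\in\Sph^{d-1}$, be the rotations of $U$, labeled so that $U_\theta$ is invariant under $O(\theta^\perp)$. Then $U_\theta$ depends on $p$ only through $|p|$ and $\theta\cdot p$. Hence, for the vector field given by a skew-symmetric matrix $\Omega$,
\[
\int_X\chi|\Omega U_\theta|^2=c_0|\Omega\theta|^2 ,
\]
with $c_0>0$ by Definition \ref{def:seed}(iii). For $\theta=(\theta_0,\dots,\theta_m,\theta')$ this gives
\[
\Q(U_\theta)=c_0\Big(m|\theta_0|^2+m^2\sum_{j=1}^m|\theta_j|^2+(m+1)(d'-1)|\theta'|^2\Big)\geq c_0\big(m+1-|\theta_0|^2\big).
\]
Equality holds on the $G'$-orbit $\{(w,0,0):w\in\Sph^{m-1}\}$. Thus \eqref{MB} is satisfied at $U_{(w,0,0)}$.

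By Lemma \ref{lem:select}, $E'\coloneqq E+\epsilon\Q$ is quadratically stable for small $\epsilon$, and
\[
\M_{E'}=\{\lambda\gamma\hat u_w:\lambda\in\R,\ \gamma\in K,\ w\in\Sph^{m-1}\}\,.
\]
The $\hat u_w$ form an orbit of the first factor $O(m)$. Each $\hat u_w$ is close to $U_{(w,0,0)}$ and is invariant under $O(w^\perp)\times O(m)\times O(d')$, and on the sphere also under $K$. Since $|\hat u_w|$ is an optimizer as well, $\hat u_w$ is positive by the maximum principle.

By closeness to the $U_\theta$ we have $\hat u_{-w}\neq\hat u_w$. Every subgroup of $O(m)$ that properly contains $O(w^\perp)$ has an element mapping $w$ to $-w$. Hence the stabilizer of $\hat u_w$ in $O(m)$ is $O(w^\perp)$, and $w\mapsto\hat u_w$ is a smooth embedding.

\emph{Step 2. A hidden symmetry.} Fix $w$ and consider the subspace
\[
V_w\coloneqq\{(\alpha_0w,\dots,\alpha_mw,0):\alpha_i\in\R\}\subset\R^d.
\]
The group $H\coloneqq O(V_w^\perp)$ fixes $U_{(w,0,0)}$. The rotations generated by any $\Omega_{ij}$ or $\Omega'_{ij}$ map $V_w$ to itself, so they normalize $H$. Therefore each of these fields commutes with the average over $H$, and this average is symmetric with respect to $\Q$. Moreover, the map $(x_0,x,y)\mapsto(x_0,-x,-y)$ belongs to $G'$, fixes $U_{(w,0,0)}$, and acts as $-1$ on the normal space of its $G'$-orbit in $\mathcal N$.

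The second part of Lemma \ref{lem:select} shows that $\hat u_w$ is $H$-invariant. In other words, it depends on $p$ only through $|p|$ and $w\cdot x_0,\dots,w\cdot x_m$. Using also the second factor $O(m)$, we obtain
\begin{equation}\label{form}
\hat u_w=\Upsilon(o,t,\tau)\,,\qquad t\coloneqq w\cdot x_0\,,\qquad\tau\coloneqq\sum_{j=1}^m(w\cdot x_j)^2=w\cdot xx^Tw\,.
\end{equation}
Here $o$ stands for the $O(d)$-orbit of the point. The function $\Upsilon$ does not depend on $w$, and it is smooth where $0<\tau<|p|^2-t^2$.

\emph{Step 3. The variable $\tau$ really occurs.} Suppose that $\partial_\tau\Upsilon=0$ throughout $\{\chi>0\}$. On this set we then have $\hat u_w=\Upsilon(o,t)$. Since $\Omega_{0j}t=w\cdot x_j$ and $\Omega_{0j}(w\cdot x_j)=-t$, the Euler--Lagrange equation for $E'$ becomes
\begin{equation}\label{EL}
P\hat u_w-\epsilon\chi\big(\tau\,\partial_t^2\Upsilon-mt\,\partial_t\Upsilon\big)=\mu\,\hat u_w^{q-1}
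\end{equation}
with a constant $\mu>0$. As $P$ commutes with $O(d)$, the function $P\hat u_w$ depends only on $(o,t)$. It follows that $\partial_t^2\Upsilon=0$.

Thus, on $\{\chi>0\}$, the function $\hat u_w$ contains only spherical harmonics of degree $0$ and $1$. The same is then true of the left side of \eqref{EL}. So both $\Upsilon$ and $\Upsilon^{q-1}$ are affine in $t$, which forces $\partial_t\Upsilon=0$ and $\Q(\hat u_w)=0$. This is impossible for small $\epsilon$, because $\Q(\hat u_w)\to c_0m$.

\emph{Step 4. The constraints.} For a symmetric $m\times m$ matrix $T$, let $Y_T$ be the polynomial vector field
\[
\dot x_0=0\,,\qquad\dot x=|y|^2\,T\cof x\,,\qquad\dot y=-(\tr T)(\det x)\,y\,.
\]
The cofactor matrix satisfies $(\cof x)x^T=\det x$, and so $\dot xx^T=|y|^2(\det x)T$. Consequently,
\[
Y_T|p|^2=0\,,\qquad Y_Tt=0\,,\qquad Y_T\tau=2|y|^2(\det x)\,w\cdot Tw\,.
\]
Together with \eqref{form}, this yields the key identity
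\begin{equation}\label{key}
\int_X\chi|Y_T\hat u_w|^2=c_*(w\cdot Tw)^2,\qquad c_*\coloneqq4\int_X\chi|y|^4(\det x)^2(\partial_\tau\Upsilon)^2 .
\end{equation}
The constant $c_*$ is finite, as one sees by taking $T=1$. It is positive by Step 3, and it is independent of $w$ by $O(m)$-invariance.

\emph{Step 5. Conclusion.} With the matrices from Lemma \ref{lem:quadrics}, let
\[
\mathcal P(\phi)\coloneqq\epsilon\sum_\alpha\int_X\chi|Y_{T_\alpha}\phi|^2,\qquad E^*\coloneqq E'+\mathcal P\,.
\]
This energy has the form stated in the proposition. By \eqref{key}, $\mathcal P(\hat u_w)=\epsilon c_*\tilde F(w)$. Since $\mathcal P\geq0$ and $\tilde F$ has a zero, we have $S_{E^*}=S_{E'}$. Hence, by quadratic stability of $E'$ and \eqref{up},
\[
\F_{E^*}=\F_{E'}+\mathcal P\asymp\dist(\cdot,\M_{E'})^2+\mathcal P\,.
\]
Now $\mathcal P^{1/2}$ is a bounded, $K$-invariant seminorm. The triangle inequality therefore gives
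\[
\F_{E^*}(\phi)\asymp\inf_{\lambda,\gamma,w}\big(\|\phi-\lambda\gamma\hat u_w\|^2+\lambda^2\tilde F(w)\big).
\]
The maps $w\mapsto\hat u_w$ and $\tilde F^{1/2}$ are Lipschitz. By Lemma \ref{lem:quadrics}, replacing $w$ by a nearest point of $\iota(\Sph^D)$ increases the expression in parentheses by at most a constant factor. We arrive at \eqref{model} with $u_z\coloneqq\hat u_{\iota(z)}/\|\hat u_{\iota(z)}\|_q$. \qed

\section{A seed near the FS-curve}\label{sec3}

\subsection{Known facts on the FS-curve}
Let $u$ be the positive, even, decaying solution of $-\partial_s^2u+\Lambda u=u^{q-1}$. It satisfies $u\asymp e^{-\sqrt\Lambda|s|}$ and $|\partial_su|\lesssim u$. By \cite{DEL}, $\M_{E_1}$ consists of the multiples of its translates.

Let $P_\sigma\coloneqq-\partial_s^2-\sigma\Delta_p+\Lambda$. The operator $\mathcal T\coloneqq P_1^{-1}u^{q-2}$ is symmetric with respect to $E_1$. It has the eigenvalue $1$ on $u$, and the eigenvalue $(q-1)^{-1}$ on $\partial_su$ and on $u^{q/2}p_1,\dots,u^{q/2}p_d$. Let $\mathcal K$ be the span of these $d+2$ functions and $\Y$ its $E_1$-orthogonal complement. We use two results of Frank and Peteranderl \cite[Section 3 and Theorem 1]{FP}:
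\begin{gather}
E_1(r)-(q-1)\int u^{q-2}r^2\gtrsim\|r\|^2\qquad\text{for }r\in\Y\,,\label{gap}\\
\F_{E_1}(\phi)\gtrsim\|\phi\|^{-2}\dist(\phi,\M_{E_1})^4\qquad\text{for }\phi\neq0\,.\label{quartic}
\end{gather}
We deduce from them that the symmetry breaks through a supercritical pitchfork bifurcation, in agreement with the expansions of Dolbeault and Esteban \cite{DE}.

\subsection{Proof of Proposition \ref{prop2}}
\emph{Step 1.} For $\xi\in\R^d$ and $r\in\Y$, let $\phi=u+u^{q/2}\xi\cdot p+r$. Let $|\xi|\leq t_0$ with $t_0$ small, and let $\sigma$ be close to $1$. By \eqref{gap}, the map $r\mapsto\J_{E_\sigma}(\phi)$ is uniformly convex on a fixed ball of $\Y$. It has a unique critical point $r_\sigma(\xi)$ there, which is of class $C^1$, is $O(d)$-equivariant, and vanishes for $\xi=0$. We write the minimal value as $\Phi_\sigma(|\xi|)$ with an even function $\Phi_\sigma$ on $[-t_0,t_0]$.

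\emph{Step 2.} We claim that, after decreasing $t_0$, the function $\Phi_\sigma(t)$ is smooth in $t$ and all its $t$-derivatives are continuous in $(\sigma,t)$. As $q$ may be close to $2$, we work in the Banach space $\mathcal X\coloneqq H^1\cap uL^\infty$, which contains $\mathcal K$. The map $\phi\mapsto\phi^{q-1}$ is smooth from a neighborhood of $u$ in $\mathcal X$ to $u^{q-1}L^\infty$.

The operator
\[
P_\sigma^{-1}=\int_0^\infty e^{t(\partial_s^2-\Lambda)}e^{t\sigma\Delta_p}\dd t
\]
preserves positivity and maps $u^{q-1}$ to $u$. Hence it is bounded from $u^{q-1}L^\infty$ to $\mathcal X$. It is also norm continuous in $\sigma$, because $t\Delta_pe^{t\Delta_p}$ is bounded on $L^\infty(\Sph^{d-1})$ uniformly in $t>0$.

A point $r$ is critical precisely if, for some $\kappa\in\mathcal K$,
\begin{equation}\label{LS}
\phi-P_\sigma^{-1}\Big(\frac{E_\sigma(\phi)}{\|\phi\|_q^q}\,\phi^{q-1}+u^{q-2}\kappa\Big)=0\,.
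\end{equation}
At $\sigma=1$, $\phi=u$, $\kappa=0$, the derivative of the left side with respect to $(r,\kappa)$ is
\[
(r,\kappa)\mapsto(1-(q-1)\mathcal T)r-\mathcal T\kappa\,.
\]
The operator $\mathcal T$ is invertible on $\mathcal K$, and $1-(q-1)\mathcal T$ is invertible on $\Y$ by \eqref{gap}.

Let us check that the latter operator is invertible on $\Y\cap\mathcal X$ as well. If $r\in\Y$ and $(1-(q-1)\mathcal T)r=h\in\mathcal X$, then
\[
\big(P_1-(q-1)u^{q-2}\big)(r-h)=(q-1)u^{q-2}h\,,
\]
so $r$ is bounded by local elliptic estimates. On functions of $s$, the operator $P_1^{-1}$ is the convolution with a multiple of $e^{-\sqrt\Lambda|s|}$. Hence $P_1^{-1}u^\alpha\lesssim u^{\min\{\alpha,1\}}$ for $0<\alpha\neq1$. A bound $|r|\lesssim u^\alpha$ thus improves to $|r|\lesssim u^{\alpha'}$ whenever $\alpha'\leq1$ and $\alpha'<\alpha+q-2$. After finitely many steps we find $r\in\mathcal X$.

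The implicit function theorem, with $\sigma$ as a continuous parameter, now applies to \eqref{LS} in $\mathcal X$. By uniqueness its solution is $r_\sigma(\xi)$, and the claim follows.

\emph{Step 3.} Testing with $r=0$, we obtain, for some $c>0$,
\[
\Phi_\sigma(t)\leq\Phi_\sigma(0)-c(1-\sigma)t^2+o(t^2)\,,\qquad\Phi_\sigma(0)=S_{E_1}\,.
\]
On the other hand, $\phi-u$ is orthogonal to $u$ and $\partial_su$, so \eqref{quartic} gives $\Phi_1(t)-\Phi_1(0)\gtrsim t^4$. It follows that $\Phi_1''(0)=0$ and $\Phi_1^{(4)}(0)>0$.

We decrease $t_0$ once more. For $\sigma<1$ close to $1$ we then have
\[
\Phi_\sigma''(0)<0\,,\qquad\Phi_\sigma'(t_0)>0\,,\qquad\Phi_\sigma^{(4)}>0\ \text{ on }[0,t_0]\,.
\]
As $\Phi_\sigma$ is even, $\Phi_\sigma'$ is strictly convex on $[0,t_0]$. So it has exactly one positive zero $t_\sigma$, and $\Phi_\sigma''(t_\sigma)>0$. Therefore,
\[
\J_{E_\sigma}(\phi)-\Phi_\sigma(t_\sigma)\gtrsim(|\xi|-t_\sigma)^2+\|r-r_\sigma(\xi)\|^2\gtrsim\inf_{\theta\in\Sph^{d-1}}\|\phi-U_\theta\|^2,
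\]
where $U_\theta\coloneqq u+t_\sigma u^{q/2}\theta\cdot p+r_\sigma(t_\sigma\theta)$.

Up to multiples and translations, this covers all $\phi$ with $\dist(\phi,\M_{E_1})<\eta\|\phi\|$, for some $\eta>0$ independent of $\sigma$. For the remaining $\phi$, \eqref{quartic} gives $\J_{E_1}(\phi)\geq S_{E_1}+c'$ with $c'>0$. Since $\J_{E_\sigma}\geq\sigma\J_{E_1}$, we get $\J_{E_\sigma}(\phi)\geq\Phi_\sigma(t_\sigma)+c'/2$ if $\sigma$ is close enough to $1$.

Thus $E_\sigma$ is quadratically stable, and its optimizers are the multiples of the translates of the $U_\theta$. The function $U_\theta$ is positive because it is close to $u$ in $\mathcal X$. Its component in $\mathcal K$ shows that its stabilizer in $O(d)$ is $O(\theta^\perp)$. \qed

\section{A seed near the round sphere}\label{sec4}

\subsection{Proof of Proposition \ref{prop3}}
By \cite{BE}, the energy $E_\circ$ is quadratically stable. Its optimizers are the multiples of
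\[
B_\zeta(\omega)\coloneqq\Big(\frac{\sqrt{1-|\zeta|^2}}{1-\zeta\cdot\omega}\Big)^{\frac{n-2}2},\qquad\omega\in\Sph^n,\quad\zeta\in\R^{n+1},\quad|\zeta|<1\,,
\]
and the $B_\zeta$ form an orbit of the conformal group. In view of Lemma \ref{lem:select}, we study the maxima of $\Gamma_W(\zeta)\coloneqq\int WB_\zeta^2$. This function tends to $0$ as $|\zeta|\to1$, since $B_\zeta\rightharpoonup0$ in $H^1$. In this section we normalize the measure on $\Sph^n$ to have mass one.

\emph{Step 1.} We first consider $W_0$. By symmetry,
\[
\int\omega_i\omega_jB_\zeta^2=\alpha(|\zeta|)\delta_{ij}+\beta(|\zeta|)\zeta_i\zeta_j\,.
\]
We have $\beta>0$ on $(0,1)$, because the even part of $t\mapsto(1-t)^{2-n}$ is strictly increasing in $t^2$. Let $\zeta_p$ be the component of $\zeta$ in $\R^d$, and let $\Theta(|\zeta|)\coloneqq\int B_\zeta^2$. Then
\[
\Gamma_{W_0}(\zeta)=G_\nu(|\zeta|)-\beta(|\zeta|)\big(|\zeta|^2-|\zeta_p|^2\big),\qquad G_\nu(t)\coloneqq\nu\Theta(t)+d\,\alpha(t)+t^2\beta(t)\,.
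\]
Using $\int|p|^2=\frac d{n+1}$ and $\int|p|^2p_1^2=\frac{d+2}{(n+1)(n+3)}$, we find
\[
G_0(t)=\frac d{n+1}+\frac{(n-2)(n-1-2d)}{(n+1)(n+3)}\,t^2+\mathcal O(t^4)\,.
\]
Since $n>2d+1$, for small $\nu>0$ all maximum points of $G_\nu$ lie in $(0,1)$.

Next, $\zeta\mapsto B_\zeta^2(\omega)$ is a power of the Poisson kernel in the Klein model of hyperbolic space, and it satisfies $-\Delta_{\mathbb H^{n+1}}B_\zeta^2=2(n-2)B_\zeta^2$. Hence $\Theta$ is radial and strictly superharmonic, and so $\Theta'<0$ on $(0,1)$.

We choose a small $\nu>0$ that is a regular value of $-G_0'/\Theta'$ and a point of differentiability of the convex function $\nu\mapsto\max G_\nu$. Almost every $\nu$ has both properties. By the first, the critical points of $G_\nu$ in $(0,1)$ are non-degenerate. By the second, $\Theta$ takes the same value at all maximum points of $G_\nu$, so there is only one. We conclude that the maximum set of $\Gamma_{W_0}$ is a sphere in $\R^d\times\{0\}$, and that the Hessian is negative definite in the normal directions.

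\emph{Step 2.} As $\|W-W_0\|_{n/2}\to0$, we have $\Gamma_W\to\Gamma_{W_0}$ uniformly, by H\"older's inequality, and locally in $C^2$. Take a small disc normal to the maximal sphere at $te_d$, $t>0$, which is invariant under $O(d-1)\times K$. For small $\eta_0$, the function $\Gamma_W$ has a unique maximum point $\zeta_*$ on this disc, and it is non-degenerate. By uniqueness, $\zeta_*$ is fixed by $O(d-1)\times K$, so it is a positive multiple of $e_d$. By invariance and uniform convergence, the maximum set of $\Gamma_W$ is the orbit $O(d)\zeta_*$.

Thus \eqref{MB} holds for $\Q(\phi)=-\int W\phi^2$, $G'=O(d)\times K$, and $U=B_{\zeta_*}$. By Lemma \ref{lem:select}, for small $\delta$ the energy $E_\circ+\delta\Q$ is quadratically stable, and its optimizers are the multiples of one $G'$-orbit. This orbit contains an $O(d-1)\times K$-invariant function $U_\delta$ that tends to $B_{\zeta_*}$ as $\delta\to0$.

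As in Step 1 of the proof of Proposition \ref{prop1}, $U_\delta$ is positive and its stabilizer in $O(d)$ is $O(d-1)$. Finally, $B_{\zeta_*}$ is non-constant on every non-trivial $O(d)$-orbit. This gives Definition \ref{def:seed}(iii) for small $\delta$. \qed

\section{Realization by a Riemannian metric}\label{sec5}

That scalar curvature can be lowered in a flexible way is a principle that goes back at least to Lohkamp \cite{Lo}. We need to lower it by an exact amount while preserving the volume form and the gradients of $K$-invariant functions. For this we use connection metrics on a sphere bundle, which appear in the Yamabe problem for instance in \cite{OP}, together with symmetrization in the fibers as in \cite{MHH}.

\subsection{Twisting the fibers}
Let $d=d_0$, and let the $Y_j$ be as in Proposition \ref{prop1}. By Nash's theorem \cite{Na}, every smooth Riemannian manifold of dimension $d+4$ has a smooth isometric embedding into a Euclidean space whose dimension depends only on $d$. We wrap each coordinate axis isometrically around a circle. This shows that there is a $J=J(d)$ such that, for every $\kappa>0$, each such manifold can be immersed isometrically into the sphere of radius $\kappa$ in $\R^J$.

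Next, we choose $L$ and skew-symmetric $L\times L$ matrices $I_1,\dots,I_J$ with $I_iI_j+I_jI_i=-2\delta_{ij}$, that is, a representation of a Clifford algebra. For $w\in\Sph^{L-1}$ the vectors $I_1w,\dots,I_Jw$ are orthonormal. For $H\in\R^J$ we write $H\cdot I\coloneqq\sum_iH_iI_i$. Finally, let
\[
n\geq n_0\coloneqq2d+L+3\,,\qquad L'\coloneqq n-1-d-L\geq2\,.
\]

We write the points of $\Sph^n$ as $(p,\rho_0e^{i\vartheta},\rho_1w,\rho_2w')$. This identifies a dense open subset of $\Sph^n$ with $\Sigma\times\Sph^1\times\Sph^{L-1}\times\Sph^{L'-1}$, where
\[
\Sigma\coloneqq\{(p,\rho_0,\rho_1,\rho_2)\in\Sph^{d+2}:\rho_0,\rho_1,\rho_2>0\}\,.
\]
Let $h_0$ be the round metric on $\Sigma$. Let $h$ be a metric on $\Sigma$ that agrees with $h_0$ outside a compact set, let $\upsilon\coloneqq(\mathrm{vol}_{h_0}/\mathrm{vol}_h)^{1/(L'-1)}$, and let $H\in C_c^\infty(\Sigma,\R^J)$. We define
\[
g[h,H]\coloneqq h+\rho_0^2\dd\vartheta^2+\rho_1^2\,|\mathrm dw+(H\cdot I)w\dd\vartheta|^2+\upsilon^2\rho_2^2\,|\mathrm dw'|^2 .
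\]
This is a smooth metric on $\Sph^n$, and its volume form is the round one.

For a smooth function $\phi$ on $\Sph^n$, let $\phi^\star$ be its symmetric decreasing rearrangement in the variable $w$, about a fixed pole and with all other variables frozen. The function $\phi^\star$ is Lipschitz. We refer to \cite{Ba} for this and the other standard properties of rearrangements.

\begin{lemma}[Effect of the twist]\label{lem:twist}
We have
\begin{gather}
R_{g[h,H]}=R_{g[h,0]}-\frac{\rho_1^2}{2\rho_0^2}\,|\mathrm dH|_h^2\,,\label{KK}\\
\int_{\Sph^n}|\nabla\phi|^2_{g[h,H]}\geq\int_{\Sph^n}|\nabla\phi^\star|^2_{g[h,0]}\,.\label{PS}
\end{gather}
\end{lemma}

\begin{proof}
The metric $\rho_1^{-2}g[h,H]$ is a connection metric with totally geodesic unit fibers $\Sph^{L-1}$. The connection form $(H\cdot I)\dd\vartheta$ has the curvature $\Xi=(\mathrm dH\cdot I)\wedge\mathrm d\vartheta$. By O'Neill's formula \cite[9.37]{Be}, the connection lowers the scalar curvature by $\frac12\sum_{i<j}|\Xi(e_i,e_j)w|^2$, where $(e_i)$ is an orthonormal frame of the base. Since the $I_iw$ are orthonormal, this quantity equals $\frac12\rho_1^4\rho_0^{-2}|\mathrm dH|_h^2$. The Laplacian of $\rho_1$ and the length of its gradient do not depend on $H$. Undoing the conformal change, we obtain \eqref{KK}.

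In the Dirichlet integral, the only effect of $H$ is to replace $\partial_\vartheta$ by
\[
D_\vartheta\coloneqq\partial_\vartheta-(H\cdot I)w\cdot\nabla_w\,,
\]
and no coefficient depends on $w$. The flow of $D_\vartheta$ maps $(\vartheta,w)$ to $(\vartheta+t,e^{-tH\cdot I}w)$. Rearrangement is a contraction in $L^2(\Sph^{L-1})$ and is insensitive to rotations. Hence
\[
\|\phi^\star(\vartheta+t,\cdot)-\phi^\star(\vartheta,\cdot)\|_{L^2(\Sph^{L-1})}\leq\|\phi(\vartheta+t,e^{-tH\cdot I}\,\cdot\,)-\phi(\vartheta,\cdot)\|_{L^2(\Sph^{L-1})}\,,
\]
and so $\int|\partial_\vartheta\phi^\star|^2\dd w\leq\int|D_\vartheta\phi|^2\dd w$ almost everywhere. The same argument applies to the derivatives along $\Sigma$ and in $w'$. The derivatives in $w$ are handled by the P\'olya--Szeg\H o inequality on $\Sph^{L-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
\emph{Step 1. The model energy.} Let $W_0$ and $\eta_0$ be as in Proposition \ref{prop3}. We choose first an $O(d)$-invariant cutoff function $\psi\in C_c^\infty(\Sigma)$, with $0\leq\psi\leq1$ and $\psi=1$ on a large open set, and then a small $\kappa>0$, such that
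\[
W\coloneqq\psi^2W_0+\kappa^2\frac{\rho_1^2}{\rho_0^2}\,|\mathrm d\psi|_{h_0}^2
\]
satisfies $\|W-W_0\|_{n/2}<\eta_0$. Let $0\leq\chi\not\equiv0$ be a smooth $O(d)$-invariant function on $\Sigma$, supported in the interior of $\{\psi=1\}$. For small $\delta>0$, the energy $E_\circ-\delta\int W\phi^2$ and $\chi$ form a seed.

The form $\mathcal R(\phi)\coloneqq\int\psi^2\rho_2^{-2}|\nabla_{w'}\phi|^2$ vanishes on the optimizers of this seed. It is therefore bounded by a multiple of the squared distance to them. Hence, for small $\eta=\eta(\delta)>0$,
\[
E(\phi)\coloneqq E_\circ(\phi)-\delta\int W\phi^2-\eta\mathcal R(\phi)
\]
has the same best constant and the same optimizers, and $(E,\chi)$ is a seed too. Let $E^*$ and $u_z$ be given by Proposition \ref{prop1}, for $\epsilon>0$ small depending on $\delta$ and $\eta$.

\emph{Step 2. The metric.} Define the metric $h_\epsilon$ on $\Sigma$ by
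\[
h_\epsilon^{-1}=h_0^{-1}+\epsilon\chi\sum_jY_j\otimes Y_j\,.
\]
The metric $g[h_\epsilon,0]$ is a warped product over $\Sigma$, and it is round for $\epsilon=0$. Thus
\[
c_n^{-1}R_{g[h_\epsilon,0]}=\frac{n(n-2)}4+\epsilon\,e_\epsilon\,,
\]
where $e_\epsilon$ is a function on $\Sigma$ that is supported in $\supp\chi$ and is smooth in $\epsilon$ near $0$.

Let $\Sigma'\Subset\Sigma$ be an open neighborhood of $\supp\psi$. Since $W_0>0$, for small $\epsilon_0$ the expression
\[
\frac{\rho_0^2}{(d+2)\rho_1^2}\,(W_0+\beta e_\epsilon)\,h_\epsilon+\mathrm d\epsilon^2+\mathrm d\beta^2
\]
is a Riemannian metric on $\Sigma'\times\{|\epsilon|,|\beta|<\epsilon_0\}$. We immerse this manifold isometrically into the sphere of radius $\kappa$ in $\R^J$. Restricting to fixed $(\epsilon,\beta)$, we obtain a smooth family of maps $\Psi_{\epsilon,\beta}\colon\Sigma'\to\R^J$, independent of $\delta$ and $\eta$, with
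\[
|\Psi_{\epsilon,\beta}|=\kappa\,,\qquad|\mathrm d\Psi_{\epsilon,\beta}|^2_{h_\epsilon}=\frac{\rho_0^2}{\rho_1^2}\,(W_0+\beta e_\epsilon)\,.
\]
For $\epsilon<\epsilon_0\delta$ we set
\[
H\coloneqq\sqrt{2c_n\delta}\;\psi\,\Psi_{\epsilon,\epsilon/\delta}\,,\qquad g\coloneqq g[h_\epsilon,H]\,.
\]
As $\delta$ and $\epsilon/\delta$ tend to $0$, the metric $g$ tends to the round one in $C^\infty$.

Because $|\Psi_{\epsilon,\beta}|$ is constant, $|\mathrm dH|^2$ contains no mixed term. Moreover, $\psi=1$ near $\supp\chi$. Therefore,
\[
\frac{\rho_1^2}{2c_n\rho_0^2}\,|\mathrm dH|_{h_\epsilon}^2=\delta W+\epsilon e_\epsilon\,,
\]
and \eqref{KK} gives the exact identity
\[
c_n^{-1}R_g=\frac{n(n-2)}4-\delta W\,.
\]

\emph{Step 3. Comparison of the deficits.} Let $E_g$ be the quadratic form in \eqref{Yam}. We have $\upsilon=1$ outside $\supp\chi$, and $\upsilon\to1$ as $\epsilon\to0$. So $\upsilon^{-2}\geq1-\eta\psi^2$ for small $\epsilon$. With \eqref{PS} we conclude that
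\[
E_g(\phi)\geq E^*(\phi^\star)\quad\text{for smooth }\phi\,,\qquad E_g(\phi)=E^*(\phi)\quad\text{for $K$-invariant }\phi\,.
\]
Now $\|\phi^\star\|_q=\|\phi\|_q$, and $E^*$ has a non-zero $K$-invariant optimizer. Hence $S_g=S_{E^*}$. It follows that
\[
\F_g(\phi)\geq\F_{E^*}(\phi^\star)\qquad\text{and}\qquad\F_g(\lambda u_z)=\F_{E^*}(\lambda u_z)\lesssim\lambda^2F(z)\,.
\]
The upper bound in the theorem is now a consequence of \eqref{up}.

For the lower bound we may assume, by density, that $\phi$ is smooth. By \eqref{model} and Sobolev's inequality, there are $\lambda$ and $z$ such that
\[
\F_g(\phi)\geq\F_{E^*}(\phi^\star)\gtrsim\|\phi^\star-\lambda u_z\|_q^2+\lambda^2F(z)=\|\phi-\lambda u_z\|_q^2+\lambda^2F(z)\,.
\]
The equality holds because $u_z$ does not depend on $w$. Inserting this into \eqref{low} with $\phi'=\lambda u_z$, we obtain $\|\phi-\lambda u_z\|^2\lesssim\F_g(\phi)$. This completes the proof. \qed

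\subsection{Proof of Corollary \ref{cor}}
(a) Let $V=\{\xi:P_1(\xi)=\dots=P_r(\xi)=0\}$ be contained in $\{|\xi|<R\}$. By Schm\"udgen's Positivstellensatz \cite{Sch}, a polynomial that is positive on a compact real algebraic set agrees on this set with a sum of squares of polynomials. Thus $R^2-|\xi|^2=|G(\xi)|^2$ on $V$ for some polynomial map $G$. The graph of $G$ over $V$ is given by
\[
P_i(\xi)=0\,,\qquad\xi'=G(\xi)\,,\qquad|\xi|^2+|\xi'|^2=R^2 .
\]
Let the $f_i$ be the homogenizations of these equations with a new variable $z_0$. The last equation excludes $z_0=0$ on $Z$. Hence $Z$ consists of two antipodal copies of $V$.

(b) By the Nash--Tognoli theorem \cite[Theorem 14.1.10]{BCR}, every closed smooth manifold is diffeomorphic to a non-singular real algebraic set. In (a) we take generators $P_i$ of its ideal. Their differentials define the tangent spaces of $V$, and so $F\asymp\dist(\cdot,Z)^2$. Since $z\mapsto u_z$ is Lipschitz, the deficit is comparable to the squared distance to the optimizers.

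(c) Apply (b) to a closed surface of genus two. The set of minimizers is compact, so $g$ is not conformally equivalent to the round metric. Its conformal group is therefore a compact Lie group \cite{Fe,Ob}. This group acts on the set of minimizers, and two minimizers are isometric precisely if they lie in the same orbit. A surface of genus two admits no non-trivial circle action, so the identity component acts trivially. Hence every orbit is finite.

(d) By Mostowski's theorem \cite{Mo} (see also \cite{BPR}), every germ of a real analytic set is homeomorphic to a germ of a real algebraic set. We take the homogenized equations of the latter as the $f_i$.

(e) Take $D=N=1$ and $f_1(z)=z_1^j$, so that $F\asymp\dist(\cdot,Z)^{2j}$. Let $\M$ be the set of optimizers. The lower bound in the theorem gives
\[
\F_g(\phi)\gtrsim\|\phi\|^{2-2j}\dist(\phi,\M)^{2j}\,.
\]
Along the curve $u_z$ we have $\F_g(u_z)\lesssim\dist(z,Z)^{2j}$ and $\dist(u_z,\M)\asymp\dist(z,Z)$. Thus the power $2j$ cannot be lowered.

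The proofs of (a), (b), (d), and (e) apply equally to Theorem \ref{thm1}. For (e), note that $\partial_zu_z$ has zero spherical means and is therefore transversal to the span of $u_z$ and $\partial_su_z$. \qed

\end{document}
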